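\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Olog}{\Omega^1_{\oX}(\log D)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Isotriviality over special orbifold bases]
{A Short Proof of Isotriviality for Regular Algebraic Foliations
with Special Base}
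\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amerik and Campana proved that a regular foliation of a
quasi-projective manifold by compact canonically polarised leaves is
isotrivial if its orbifold base is special. We give a short proof. It
starts, as theirs does, from a Viehweg--Zuo sheaf, but it uses neither
the positivity theorem of Campana and P\u{a}un nor the birational theory
of orbifold pairs. Instead, Yau's theorem and Fujita approximation give
a differential inequality which prevents the volume of the relevant
orbifold canonical divisor from vanishing. Leaves with trivial canonical
bundle are treated as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Canonically polarised manifolds can vary in a smooth family only if the
base carries many logarithmic symmetric differentials. This was
discovered by Viehweg and Zuo \cite{VZ}, and Campana \cite{Ca11}
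conjectured that over a \emph{special} base there is no variation at
all. Jabbusch and Kebekus showed that the Viehweg--Zuo differentials
come from the moduli space, and settled the conjecture up to dimension
three \cite{JK,JK'}. The general case is due to Taji \cite{Ta}; a
streamlined account is given in \cite{Cl}. Amerik and Campana \cite{AC}
then allowed multiple fibres, by proving the statement for the family of
leaves of a regular algebraic foliation. Our purpose is to give a
simpler proof of their theorem, stated below as Theorem~\ref{main}.

All the proofs known to us in arbitrary dimension, even for smooth
families, need two further ingredients once the Viehweg--Zuo sheaf is
given. The first is the birational theory of orbifold pairs: neat
models, orbifold morphisms, invariance and descent of orbifold tensors.
It produces a pair $(Y,\Delta)$ whose cotangent tensors contain a big
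line bundle $A$. The second, where the main difficulty lies, is the
theorem of Campana and P\u{a}un that $K_Y+\Delta$ is then big. Their
first proof \cite{CP13} uses the minimal model program. Their second
\cite{CP15} uses orbifold tangent bundles on Kawamata covers, slopes and
the tensor product theorem for movable classes, an algebraicity
criterion for foliations, and the positivity of relative log-canonical
bundles. Schnell \cite{Sch} simplified it for reduced $\Delta$, a case
which does not suffice here, and Casalaina-Martin and Zhjeqi \cite{CZ}
have carried his argument over to Deligne--Mumford stacks. These
versions also go through slope theory and algebraic foliations.

We keep the Viehweg--Zuo sheaf and dispense with both ingredients. The
first is reduced to a computation with the map
$x\mapsto(x_1^e,x_2,\dots,x_p)$, because we read all multiplicities on
one fixed compactification of $X$ (\S\ref{sorb}). The second is replaced
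by a direct proof (\S\ref{spos}) that the function
$V(t)=\vol(K_Y+\Delta+tA)$ satisfies
\[
V'(t)\le mp\,V(t)
\]
wherever it is positive. Here $p=\dim Y$, and $m$ is the order of the
tensors in $A$. Such a function cannot reach zero as $t$ decreases to
$0$. For this inequality we quote only Yau's theorem and the standard
properties of volumes listed in \S\ref{svol}.

Several of the ideas are borrowed. The base change of \S\ref{sbc} is
that of \cite{AC}. Orbifold bases are Campana's \cite{Ca04}, and the
descent of tensors to them goes back to \cite{JK'}. Bounding $V(t)$ from
below is the strategy of \cite{CP13}, where it is carried out on minimal
models. The Bochner argument of \S\ref{sslope} is Enoki's \cite{En}; see
\cite{Cao,Gu,GT} for later versions. The approximation statement,
Theorem~\ref{fujita}, was conjectured by Li \cite{Li} and proved by
Trusiani \cite{Tr} in connection with K-stability. We prove it in full
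in the Appendix. Our discrepancy estimate is a variant of the one of
Trusiani and Boucksom, but a telescoping sum takes the place of their
multiplier ideals and augmented base loci. What we add is this shortcut,
the lighter treatment of the orbifold base, and the observation that
these approximations let Enoki's argument replace the theorem of Campana
and P\u{a}un.

It is remarked in \cite{AC} that the theorem also holds for leaves with
trivial canonical bundle. We prove this in \S\ref{scy}, by applying to
the orbifold base the curvature argument of Zuo \cite{Zu} in the form
given by Brunebarbe and Cadorel \cite{BC}.

\section{Regular algebraic foliations. Specialness.}

The setting is that of \cite{AC}. Let $X$ be a connected
quasi-projective complex manifold of dimension $n$, and $\cF$ an
everywhere regular foliation of rank $r$ on $X$ which is
\emph{algebraic}, meaning that its leaves are compact. The associated
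fibration $f:X\to B$ is the proper morphism onto a normal variety whose
reduced fibres are the leaves. It is \emph{isotrivial} if its general
fibres are isomorphic to each other. We fix a smooth projective
compactification $\oX$ such that $D=\oX\setminus X$ is a divisor with
simple normal crossings.

A dominant rational map $h:\oX\dashrightarrow Y$ is \emph{connected} if
$\C(Y)$ is algebraically closed in $\C(X)$. We take $Y$ smooth and
projective, and put $p=\dim Y$. Let $P_k(h)$ be the dimension of the
space of sections of $(\Omega^p_{\oX}(\log D))^{\otimes k}$ which lie in
$h^*K_Y^{\otimes k}$ at the generic point, and set
\[
\kappa^{sat}(h^*K_Y)=\limsup_{k\to\infty}\frac{\log P_k(h)}{\log k}.
\]
This number does not change when $Y$ is replaced by a birational model.

\begin{definition}[{\cite[Definition 4.1]{AC}}]
The orbifold base of $f$ is called special if
$\kappa^{sat}((g\circ f)^*K_Y)<\dim Y$ whenever
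$g:B\dashrightarrow Y$ is dominant and connected and $\dim Y>0$.
\end{definition}

\section{Isotriviality criterion}

The following is Theorem 5.1 of \cite{AC}, together with Remark 5.3
there.

\begin{theorem}\label{main}
Let $\cF$ be an everywhere regular algebraic foliation on a connected
quasi-projective manifold $X$, whose leaves have ample (respectively
trivial) canonical bundle. If the associated fibration $f:X\to B$ has
special orbifold base, then it is isotrivial.
\end{theorem}

The ample case is reduced in the next section to a statement in which
neither families nor foliations appear. Its proof occupies
\S\S\ref{sorb}--\ref{spos}.

\begin{theorem}\label{key}
Let $h:\oX\dashrightarrow Y$ be dominant and connected, with
$p=\dim Y>0$. Suppose that a line bundle $\cL\subset\otimes^m\Olog$ with
$\kappa(\cL)\ge p$ lies in $\otimes^m h^*\Omega^1_Y$ at the generic
point. Then $\kappa^{sat}(h^*K_Y)\ge p$.
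\end{theorem}

\section{Base change. Viehweg--Zuo sheaves.}\label{sbc}

\begin{lemma}\label{family}
Let $\cX$ be the normalisation of $(X\times_BX)_{red}$. The first
projection $\cX\to X$ is smooth and projective. Its fibre over $x$ is a
connected finite \'etale cover of the leaf through $x$, and is the leaf
itself when $f(x)$ is general.
\end{lemma}

\begin{proof}
Let $x,x'$ lie on the same leaf. Take foliation charts $T\times W$ and
$T'\times W'$ centred at these points, with $T,T'$ transverse to $\cF$.
The holonomy germs $\gamma:(T,x)\to(T',x')$ commute with the finite map
germs from $T$ and $T'$ to $B$, so there are finitely many of them. By
Reeb's local stability theorem \cite[Theorem 2.9]{MM}, points $t\in T$
and $t'\in T'$ near $x$ and $x'$ are on the same leaf exactly when
$t'=\gamma(t)$ for some $\gamma$. Hence the branches of $X\times_BX$ at
$(x,x')$ are the manifolds
\[
\mathrm{graph}(\gamma)\times W\times W'\simeq (T\times W)\times W'.
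\]
Normalisation separates them. So $\cX\to X$ is smooth, and its fibres
are \'etale over the leaves. It is projective because $\cX$ is finite
over a closed subset of $X\times\oX$. Over the open set where $f$ and
$B$ are smooth, $X\times_BX$ is already smooth. Thus the general fibre
is a leaf, and therefore all fibres are connected.
\end{proof}

The fibres of $\cX\to X$ again have ample (respectively trivial)
canonical bundle. In the second case we polarise them by pulling back an
ample class from the second factor. Let $\mu:X\to Mod$ be the map to
Viehweg's quasi-projective coarse moduli scheme
\cite[Theorems 1.11 and 1.14]{Vi}, and let $p=\dim\mu(X)$. Define
$h:\oX\dashrightarrow Y$ by taking for $\C(Y)$ the algebraic closure in
$\C(X)$ of the function field of $\overline{\mu(X)}$. Then $h$ is
connected, $\dim Y=p$, and $h^*\Omega^1_Y$ is generically the image of
$\mu^*\Omega^1_{Mod}$.

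The map $\mu$ is constant on general leaves. As these are connected, so
is $h$, and therefore $h=g\circ f$ with $g$ connected. If $p=0$, then
$f$ is isotrivial. Theorem~\ref{main} thus comes down to the assertion
\begin{equation}\label{goal}
p>0\quad\Longrightarrow\quad\kappa^{sat}(h^*K_Y)\ge p .
\end{equation}
In the ample case, \eqref{goal} follows from Theorem~\ref{key} and the
following result, applied to $\cX\to X$.

\begin{theorem}[{\cite[Theorem 1.4(i)]{VZ}, \cite[Theorem 1.4]{JK}}]
Consider a smooth projective family of canonically polarised manifolds
over $X$, with non-constant moduli map $\mu$. For some $m>0$ there is a
line bundle $\cL\subset\Sym^m\Olog$ with $\kappa(\cL)\ge\dim\mu(X)$
which lies, at the generic point, in the $m$-th symmetric power of the
image of $\mu^*\Omega^1_{Mod}\to\Omega^1_X$.
\end{theorem}

\section{Orbifold geometry}\label{sorb}

In this section $h:\oX\dashrightarrow Y$ is any dominant connected map
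with $p=\dim Y>0$. We shall blow up $Y$ freely, but $\oX$ stays fixed.
All birational models are smooth and projective.

\subsection{Orbifold bases}

By the flattening theorem \cite{RG} we may assume that the graph of $h$
is equidimensional over $Y$. Then \emph{every prime divisor of $\oX$
dominates either $Y$ or a prime divisor of $Y$}. This remains true on
every higher model of $Y$.

Suppose that a prime divisor $F$ of $\oX$, or of a model of $\oX$,
dominates a prime divisor $E\subset Y$. Let $e_F$ be the multiplicity of
$F$ in $h^*E$. At a general point of $F$ and at its image there are
coordinates in which
\begin{equation}\label{normal}
F=\{x_1=0\},\quad E=\{y_1=0\},\quad
h(x)=(x_1^{e_F},x_2,\dots,x_p).
\end{equation}
With the convention $\min\emptyset=\infty$, put
\begin{gather*}
e(E)=\min\{e_F:\ F\subset\oX \text{ dominates }E,\ F\not\subset D\},\\
\Delta_Y=\sum_E\Bigl(1-\frac1{e(E)}\Bigr)E .
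\end{gather*}
The sum is finite, because $e(E)=1$ when $E$ meets the image of the open
subset of $X$ on which $h$ is a submersion.

Let $\pi:Y'\to Y$ be a birational morphism, with reduced exceptional
divisor $\Exc(\pi)$. No divisor of $\oX$ dominates a component of
$\Exc(\pi)$, so
\[
\Delta_{Y'}=\pi_*^{-1}\Delta_Y+\Exc(\pi).
\]
After a log-resolution we may therefore assume, and we do, that
\emph{the support of $\Delta_Y$ has simple normal crossings}. For any
further $\pi$ we then have
\begin{equation}\label{compare}
\pi^*(K_Y+\Delta_Y)\le K_{Y'}+\Delta_{Y'}
\le\pi^*(K_Y+\Delta_Y)+2K_{Y'/Y}.
\end{equation}
The first inequality says that $(Y,\Delta_Y)$ is log-canonical. The
second follows from $\Exc(\pi)\le K_{Y'/Y}$.

\subsection{Lifting and descent of tensors}

\begin{lemma}\label{lift}
If $K_Y+\Delta_Y$ is big, then $\kappa^{sat}(h^*K_Y)\ge p$.
\end{lemma}

\begin{proof}
Let $k\Delta_Y$ be integral, and let $s\in H^0(Y,k(K_Y+\Delta_Y))$. It
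suffices to show that $h^*s$ is a section of
$(\Omega^p_{\oX}(\log D))^{\otimes k}$. This can be checked at a general
point of each prime divisor $F\subset\oX$, and is clear if $F$ dominates
$Y$. Otherwise \eqref{normal} applies, and $h^*s$ is a holomorphic
multiple of
\[
x_1^{ke_F/e(E)}
\Bigl(\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_p\Bigr)^{\otimes k}.
\]
This tensor is always logarithmic. It is holomorphic if
$F\not\subset D$, for then $e_F\ge e(E)$.
\end{proof}

Let $T^m(Y,\Delta_Y)$ be the sheaf of rational sections $s$ of
$\otimes^m\Omega^1_Y$ which satisfy the following condition at a general
point of each prime divisor $E$. If $e(E)<\infty$, then $s$ becomes
holomorphic on the local cyclic cover $y_1=w^{e(E)}$ branched along $E$.
If $e(E)=\infty$, then $s$ is a section of
$\otimes^m\Omega^1_Y(\log E)$.

\begin{lemma}\label{descent}
Let $\sigma\in H^0(\oX,\otimes^m\Olog)$ lie generically in
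$\otimes^mh^*\Omega^1_Y$. Then $\sigma=h^*s$ for a unique section $s$ of
$T^m(Y,\Delta_Y)$.
\end{lemma}

\begin{proof}
Let $X'\to\oX$ be a model on which $h$ is a morphism. Logarithmic forms
pull back to logarithmic forms, so $\sigma$ is a section of
$\otimes^m\Omega^1_{X'}(\log F)$ at a general point of any prime divisor
$F\subset X'$.

Choose a transcendence basis $u_1,\dots,u_p$ of $\C(Y)$ and write
$\sigma=\sum a_I\,du_{i_1}\otimes\dots\otimes du_{i_m}$ with
$a_I\in\C(X)$. If $F$ dominates $Y$, the $du_i$ are part of a basis of
$\Omega^1_{X'}(\log F)$ at a general point of $F$, so the $a_I$ have no
pole along $F$. They are thus holomorphic, hence constant, on the
general fibre of $X'\to Y$. So $a_I\in\C(Y)$, and $\sigma=h^*s$ for a
unique rational tensor $s$.

Let $E\subset Y$ be a prime divisor. If $e(E)<\infty$, take
$F\not\subset D$ in $\oX$ dominating $E$ with $e_F=e(E)$. In
\eqref{normal} the slice $x_{p+1}=\dots=x_n=0$ is the required cyclic
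cover, and $\sigma$ is holomorphic on it. If $e(E)=\infty$, take any
$F\subset X'$ dominating $E$. By \eqref{normal}, the forms
$dy_1/y_1,dy_2,\dots,dy_p$ pull back to part of a basis of
$\Omega^1_{X'}(\log F)$. So the coefficients of $s$ with respect to
these forms have no pole along $E$.
\end{proof}

\section{Positivity of the orbifold base}\label{spos}

\subsection{A slope inequality}\label{sslope}

We write $dd^c=\frac i{2\pi}\partial\bar\partial$ and
$\Ric\omega=-dd^c\log\omega^p$. We use Yau's theorem \cite{Yau} on a
compact connected K\"ahler orbifold $(\cY,\omega_0)$ of dimension $p$
(see \cite{Fa}): \emph{every smooth positive volume form of total mass
$\int\omega_0^p$ is equal to $\omega^p$ for some K\"ahler form
$\omega=\omega_0+dd^c\varphi$.}

\begin{proposition}\label{slope}
Let $(Y,\Delta_Y)$ be as in \S\ref{sorb}, and let
$A\subset T^m(Y,\Delta_Y)$ be a globally generated line bundle. Let
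$t\ge0$ be a rational number such that $L=K_Y+\Delta_Y+tA$ is big. Then,
for every nef $\Q$-divisor $H$,
\[
A\cdot H^{p-1}\le m\,L\cdot H^{p-1}.
\]
\end{proposition}

\begin{proof}
By continuity we may take $H$ ample. Let $S$ be the sum of the divisors
with $e(E)=\infty$, and give them instead a large finite multiplicity
$N$. The local covers $y_j=w_j^{e_j}$, where $e_j$ is the multiplicity
of $\{y_j=0\}$, make $Y$ into a compact complex orbifold $\cY$. From now
on smoothness refers to these charts. Put
\[
L_N=L-\tfrac1NS=K_{\cY}+tA,\qquad A_N=A-\tfrac mNS .
\]
For large $N$ the divisor $L_N$ is big. Since $dy_j/y_j=N\,dw_j/w_j$
along $S$, the inclusion of $A$ gives a non-zero section $u$ of
$(\otimes^m\Omega^1_{\cY})\otimes A_N^{-1}$, holomorphic in codimension
one and hence everywhere. It is enough to prove that
$A_N\cdot H^{p-1}\le mL_N\cdot H^{p-1}$, and then to let $N\to\infty$.

\smallskip
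\emph{Choice of a metric.} Fix an orbifold K\"ahler form
$\omega_0\in c_1(H)$. (Add to a K\"ahler form of $Y$ a small multiple of
$\sum dd^c|\tau_j|^{2/e_j}$, where the sections $\tau_j$ define the
components of $\Delta_Y$.) Fix also a metric on $A$ with curvature
$\theta\ge0$. The induced metric on $L_N$ has curvature
$\lambda=t\theta-\Ric\omega_0$. Choose $C$ with
$-C\omega_0\le\lambda\le C\omega_0$, and a non-zero section $\sigma$ of
some multiple $qL_N$ with $|\sigma|^2\le1/6$. For
$0<\varepsilon\le1/6$ put
\[
\psi=\log(|\sigma|^2+\varepsilon),\qquad
\rho=\frac{\varepsilon}{|\sigma|^2+\varepsilon}.
\]
As $\psi$ is a convex function of $\log|\sigma|^2$ with derivative
$1-\rho$, we have $dd^c\psi\ge-(1-\rho)q\lambda$. Consequently
\[
dd^c\psi\ge-qC\omega_0,\qquad
\beta:=\lambda+\tfrac1qdd^c\psi+C\rho\,\omega_0\ge0 .
\]
Yau's theorem gives a K\"ahler form $\omega=\omega_0+dd^c\varphi$ with
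$\sup\varphi=0$ and
\[
\omega^p=c_\varepsilon\,(|\sigma|^2+\varepsilon)^{1/q}\,\omega_0^p .
\]
The normalising constant $c_\varepsilon$ stays bounded as
$\varepsilon\to0$, and
$\Ric\omega=t\theta-\lambda-\frac1qdd^c\psi\ge-\beta$.

\smallskip
\emph{Bochner's argument.} We claim that
\begin{equation}\label{bochner}
A_N\cdot H^{p-1}\le m\int\beta\wedge\omega^{p-1}
=mL_N\cdot H^{p-1}+mC\int\rho\,\omega_0\wedge\omega^{p-1}.
\end{equation}
Suppose not. By solving a Laplace equation we find a metric on $A_N$
whose curvature $\alpha$ makes $\tr_\omega(\alpha-m\beta)$ a positive
constant $c$. Because $\omega$ is K\"ahler, the eigenvalues of the mean
curvature of $\Omega^1_{\cY}$ are those of $-\Ric\omega$, and these are
at most $\tr_\omega\beta$. So the mean curvature of
$(\otimes^m\Omega^1_{\cY})\otimes A_N^{-1}$ is at most $-c$, and
Bochner's formula gives $\tr_\omega dd^c|u|^2\ge c|u|^2$. This is
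impossible at a maximum of $|u|^2$.

\smallskip
\emph{The error term.} It remains to see that the last integral in
\eqref{bochner} tends to $0$ with $\varepsilon$. Let
$\ell=-\log\varepsilon$. We have $1\le-\psi\le\ell$ and
$\rho=\exp(-\psi-\ell)$. Since $\exp(x)/x$ increases for $x\ge1$, it
follows that $\rho\le-\psi/\ell$. Consider the semipositive symmetric
bilinear form
\[
Q(a,b)=\int da\wedge d^cb\wedge T,\qquad
T=\sum_{j=0}^{p-2}\omega^j\wedge\omega_0^{p-1-j}.
\]
Integration by parts gives
\begin{gather*}
\int(-\psi)\,\omega_0\wedge\omega^{p-1}
 =\int(-\psi)\,\omega_0^p+Q(\psi,\varphi),\\
Q(\psi,\psi)\le\int(-\psi)(dd^c\psi+qC\omega_0)\wedge T
 \le\ell\,qC(p-1)H^p,\\
Q(\varphi,\varphi)\le\int(-\varphi)(\omega^p-\omega_0^p)
 \le c_\varepsilon\int(-\varphi)\,\omega_0^p .
\end{gather*}
The integral $\int(-\psi)\omega_0^p$ is bounded because $\log|\sigma|^2$
is integrable. So is $\int(-\varphi)\omega_0^p$, by Green's formula,
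since $\sup\varphi=0$ and $dd^c\varphi\ge-\omega_0$. By the
Cauchy--Schwarz inequality, $Q(\psi,\varphi)=O(\ell^{1/2})$. Hence
$\int\rho\,\omega_0\wedge\omega^{p-1}=O(\ell^{-1/2})$.
\end{proof}

\subsection{Volumes}\label{svol}

Recall that $\vol(L)=\limsup p!\,h^0(kL)/k^p$ extends to a continuous
function on $N^1(Y)_{\mathbb R}$, homogeneous of degree $p$ and positive
exactly on the big cone. It is invariant under birational pull-back,
does not decrease when an effective divisor is added, and equals $L^p$
for nef $L$ \cite[\S2.2]{La}. We need three more standard facts.

\begin{itemize}
\item[(V1)] The volume is of class $C^1$ on the big cone
\cite[Theorem A]{BFJ}.
\item[(V2)] If $H$ and $P$ are nef and $\tau\in\Q$, then
$\vol(H+\tau P)\ge H^p+p\tau\,P\cdot H^{p-1}$. For $\tau\ge0$ this is
obvious, and for $\tau<0$ it is Siu's inequality
\cite[2.2.15 and 2.2.33]{La}.
\item[(V3)] Let $L$ be big and $\varepsilon>0$. For sufficiently
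divisible $k$, the moving part $M$ of $|kL|$, taken on a model where it
is free, satisfies $M^p\ge k^p(\vol(L)-\varepsilon)$. This is Fujita's
theorem \cite[\S11.4]{La}.
\end{itemize}

The next statement is deduced from these facts in the Appendix.
Pull-backs of divisors to higher models are left implicit.

\begin{theorem}[cf. {\cite[Theorem B]{Tr}}]\label{fujita}
Let $L$ be a big $\Q$-divisor on a projective manifold $Y$ of dimension
$p$. There are models $Y_i\to Y$ and nef $\Q$-divisors $H_i$ on $Y_i$
such that, for every $\Q$-divisor $P$ on $Y$,
\[
K_{Y_i/Y}\cdot H_i^{p-1}\to0,\qquad
p\,P\cdot H_i^{p-1}\to\frac d{d\tau}\Big|_{\tau=0}\vol(L+\tau P).
\]
\end{theorem}

\subsection{Proof of the isotriviality criterion}

\begin{proof}[Proof of Theorem \ref{key}]
After replacing $\cL$ by a power, and $m$ by the corresponding multiple,
we have sections $\sigma_0,\dots,\sigma_p$ of $\cL$ such that
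$\sigma_1/\sigma_0,\dots,\sigma_p/\sigma_0$ are algebraically
independent. By Lemma~\ref{descent}, $\sigma_j=h^*s_j$, where the $s_j$
are proportional over $\C(Y)$. Blow up $Y$, keeping the assumptions of
\S\ref{sorb}, so that $[s_0:\dots:s_p]$ is a morphism
$Y\to\mathbb P^p$. It is generically finite, and $A=\sum\cO_Ys_j$ is the
pull-back of $\cO(1)$. Thus $A$ is a big and globally generated line
bundle in $T^m(Y,\Delta_Y)$. By Lemma~\ref{descent} again, its pull-back
to any log-resolution $Y'$ of $(Y,\Delta_Y)$ lies in
$T^m(Y',\Delta_{Y'})$.

For $t\ge0$ put $L_t=K_Y+\Delta_Y+tA$ and $V(t)=\vol(L_t)$. As $A$ is
big, $I=\{t\ge0:V(t)>0\}$ is a half-line, open in $[0,\infty)$. Let
$t\in I$ be rational, and apply Theorem~\ref{fujita} to $L_t$. Pulling
$H_i$ back to a higher model does not change the intersection numbers in
that theorem, so we may assume that $Y_i$ is a log-resolution of
$(Y,\Delta_Y)$. By the first inequality of \eqref{compare},
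$K_{Y_i}+\Delta_{Y_i}+tA$ is big. Proposition~\ref{slope} on $Y_i$ and
the second inequality of \eqref{compare} give
\[
A\cdot H_i^{p-1}\le m\,(L_t+2K_{Y_i/Y})\cdot H_i^{p-1}.
\]
The left side tends to $V'(t)/p$. By the homogeneity of the volume, the
right side tends to $mV(t)$. Hence
\[
V'(t)\le mp\,V(t)
\]
for rational $t\in I$, and by (V1) for all $t\in I$. So
$\exp(-mpt)V(t)$ is non-increasing on $I$, and by continuity $V$ is
positive at the left end of $I$. This forces $I=[0,\infty)$. Thus
$K_Y+\Delta_Y$ is big, and Lemma~\ref{lift} concludes the proof.
\end{proof}

As explained in \S\ref{sbc}, this proves Theorem~\ref{main} for
canonically polarised leaves.

\section{Leaves with trivial canonical bundle}\label{scy}

Let $\cX\to X$ and $h$ be as in \S\ref{sbc}, with $p>0$, and choose $Y$
as in \S\ref{sorb}. By Lemma~\ref{lift}, assertion \eqref{goal} will
follow if $K_Y+\Delta_Y$ is big. Here Hodge theory provides a metric on
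this divisor directly.

Consider the period map of the primitive cohomology of degree $r$ of the
fibres of $\cX\to X$. Pulling back the invariant metric of the period
domain, we get a semipositive hermitian form $\eta$ on $T_X$. A metric
induced by an immersive period map has holomorphic sectional curvature
at most a negative constant depending only on the period domain
\cite[Theorem 9.1]{GS}, and non-positive bisectional curvature
\cite[Corollary 1.8, Lemma 3.1]{Pe}. By the first property and the
Ahlfors--Schwarz lemma, applied to discs and punctured discs, $\eta$ is
locally bounded on $T_{\oX}(-\log D)$; see \cite[\S2]{BC}.

For a fibre $Z$ with trivial canonical bundle, the map
$H^1(T_Z)\to\mathrm{Hom}(H^{r,0},H^{r-1,1})$ is injective. So the kernel
of $\eta$ is that of the Kodaira--Spencer map, which is generically
$\ker d\mu=\ker dh$. Choose dense Zariski open sets such that
$h:X^\circ\to Y^\circ$ is a surjective submersion with connected fibres
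and these kernels agree on $X^\circ$. There the period map factors
locally through $h$. Hence $\eta=h^*\eta_Y$ for a metric $\eta_Y$ on
$Y^\circ$ which is locally induced by an immersive period map. The two
curvature properties give $dd^c\log\det\eta_Y>0$.

Let $E=\{y_1=0\}$ be a prime divisor of $Y$, and choose $F$ over $E$ as
in the last paragraph of the proof of Lemma~\ref{descent}. In the
coordinates \eqref{normal}, $\eta$ is bounded on the vector fields
$\partial/\partial x_j$ if $e(E)<\infty$. If $e(E)=\infty$, the same
holds with $x_1\partial/\partial x_1$ in place of
$\partial/\partial x_1$. In both cases
\[
\log\det\eta_Y+\Bigl(1-\frac1{e(E)}\Bigr)\log|y_1|^2
\]
is bounded above near a general point of $E$. This function is the local
weight of the metric induced by $\eta_Y$ on $K_Y+\Delta_Y$. These
weights therefore extend as plurisubharmonic functions in codimension
one, and then to all of $Y$. So $c_1(K_Y+\Delta_Y)$ contains a closed
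positive current $\Theta$ which is smooth and strictly positive on an
open set. By \cite[Theorem 1.2]{Bo}, the volume of $K_Y+\Delta_Y$ is at
least $\int\Theta_{ac}^p$, where $\Theta_{ac}$ is the absolutely
continuous part of $\Theta$. It is thus positive, which proves the
second case of Theorem~\ref{main}.\qed

\section{Appendix: proof of Theorem \ref{fujita}}

Fix a very ample divisor $G$ on $Y$ such that $T_Y(G)$ is globally
generated and $H^1(Y,\cO_Y(G))=0$. The idea is that discrepancies make
the moving part of a linear system grow when $G$ is added, while the
differentiability of the volume limits this growth.

\begin{lemma}\label{growth}
Let $R$ be a divisor on $Y$ with $|R|\ne\emptyset$. Let $\pi:Y'\to Y$ be
a model on which the moving parts $M$ of $|R|$ and $M_+$ of $|R+G|$ are
free. Then
\[
M_+^p\ge M^p+p\,G\cdot M^{p-1}+\frac1{2p}\,K_{Y'/Y}\cdot M^{p-1}.
\]
\end{lemma}

\begin{proof}
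Let $\fb\subset\fb_+$ be the base ideals of $|R|$ and $|R+G|$. The
difference $Z$ of the two fixed parts on $Y'$ is effective, and
$M_+\sim M+G+Z$. As $M$, $G$ and $M_+$ are nef,
\[
M_+^p-(M+G)^p=Z\cdot\sum_{j=0}^{p-1}M_+^j\,(M+G)^{p-1-j}
\ge Z\cdot M^{p-1}.
\]
So it suffices to show that $K_{Y'/Y}\cdot M^{p-1}\le2p\,Z\cdot M^{p-1}$.
Let $E$ be a $\pi$-exceptional prime divisor with $E\cdot M^{p-1}>0$,
and let $v$ denote the order of vanishing along $E$. Put
$a=v(K_{Y'/Y})$ and $z=v(Z)=v(\fb)-v(\fb_+)$. We must prove $a\le2pz$.

First, \emph{the partial derivatives of a section $\sigma$ of $R$, in a
local trivialisation, belong to $\fb_+$}. Indeed, the first-order
differential operators on $\cO_Y(R)$ form an extension of $T_Y$ by
$\cO_Y$. Since $H^1(\cO_Y(G))=0$, each $\xi\in H^0(T_Y(G))$ is the
symbol of an operator $\cO_Y(R)\to\cO_Y(R+G)$, locally of the form
$\sigma\mapsto\xi(\sigma)+b\sigma$. Hence $\xi(\sigma)\in\fb_+$, and
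these $\xi$ generate $T_Y(G)$.

The morphism defined by $|M|$ is generically finite on $E$. So there are
sections $\sigma_0,\dots,\sigma_{p-1}$ of $R$, with
$v(\sigma_0)=v(\fb)$, such that the functions $u_i=\sigma_i/\sigma_0$,
$1\le i\le p-1$, are algebraically independent on $E$. Take \'etale
coordinates $y_1,\dots,y_p$ at a general point of $\pi(E)$, such that
$y_1,y_2$ vanish on $\pi(E)$ and $v(y_1)\le v(y_2)$. From
$\partial u_i=(\partial\sigma_i-u_i\partial\sigma_0)/\sigma_0$ we get
$v(\partial u_i/\partial y_j)\ge-z$. Now compare orders along $E$ in
\[
dy_1\wedge du_1\wedge\dots\wedge du_{p-1}
=\det\Bigl(\frac{\partial u_i}{\partial y_j}\Bigr)_{j\ge2}\;
dy_1\wedge\dots\wedge dy_p .
\]
At a general point of $E$, the $u_i$ and an equation of $E$ are
coordinates on $Y'$, so the left side has order exactly $v(y_1)-1$. The
right side has order at least $a-(p-1)z$. Thus
\[
a+1\le v(y_1)+(p-1)z .
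\]
On the other hand, the logarithmic form
$dy_1\wedge\dots\wedge dy_p/(y_1y_2)$ has at most a simple pole along
$E$, so $2v(y_1)\le v(y_1)+v(y_2)\le a+1$. Together these give
$a+1\le2(p-1)z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fujita}]
Let $i$ be a large integer and $\delta=1/i$. By (V3), choose $k$ such
that $kL$ and $J=\delta k$ are integral and the moving part $M_0$ of
$|kL|$ satisfies $M_0^p\ge k^p(\vol(L)-\delta^2)$. Let $Y_i$ be a model
on which the moving parts $M_j$ of $|kL+jG|$, $0\le j\le J$, are all
free. The $M_j$ are nef and each $M_j-M_0$ is linearly equivalent to an
effective divisor. Hence $M_j^p\ge M_0^p$ and
$G\cdot M_j^{p-1}\ge G\cdot M_0^{p-1}$. Summing Lemma~\ref{growth} over
$j$, and then applying (V2) to $M_0-JG$, we obtain
\begin{align*}
\frac1{2p}\sum_{j<J}K_{Y_i/Y}\cdot M_j^{p-1}
&\le M_J^p-M_0^p-pJ\,G\cdot M_0^{p-1}\\
&\le\vol(kL+JG)+\vol(kL-JG)-2M_0^p .
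\end{align*}
The last expression is at most
\[
k^p\bigl(\vol(L+\delta G)+\vol(L-\delta G)-2\vol(L)+2\delta^2\bigr),
\]
and the bracket is $o(\delta)$ by (V1). The sum on the left has
$\delta k$ terms, all non-negative. Let $j$ be the index of the smallest
one, and put $H_i=M_j/k$. Then $K_{Y_i/Y}\cdot H_i^{p-1}\to0$ as
$i\to\infty$.

For the second limit we may assume, by linearity, that $P$ is nef. We
have $H_i^p\ge\vol(L)-\delta^2$, and $L+\delta G-H_i$ is $\Q$-linearly
equivalent to an effective divisor. By (V2), for every $\tau\in\Q$,
\[
\vol(L+\delta G+\tau P)\ge\vol(H_i+\tau P)
\ge\vol(L)-\delta^2+\tau\,p\,P\cdot H_i^{p-1}.
\]
So the non-negative sequence $p\,P\cdot H_i^{p-1}$ is bounded, and each
of its limit values $l$ satisfies $\vol(L+\tau P)\ge\vol(L)+\tau l$ for
$\tau$ of either sign. By (V1), $l$ is the derivative of
$\vol(L+\tau P)$ at $\tau=0$.
\end{proof}

\end{document}
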